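# Full Diversity at Maximum Rate and the Diversity-Multiplexing Tradeoff of the MIMO X Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment (IA) gives the two-user X channel with $M$ antennas per node its $4M/3$ degrees of freedom (DoF). The known linear schemes with this symbol rate guarantee a diversity gain of $M+1$ at best, against $M^2$ for an isolated link. We close this gap. We first show that their channel-inversion precoder cannot give more than $M+1$, which disproves a conjecture of Li and Jafarkhani. We then align interference on a Hermitian-transpose structure and obtain, for every $M$, a linear scheme with symbol rate $4M/3$ and the optimal diversity gain $M^2$, using local channel knowledge at the transmitters. Finally, with global channel knowledge, we determine the whole diversity-multiplexing tradeoff for four messages of equal rate. It equals that of a three-user multi-access channel.

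## I. Introduction

In the two-user X channel, each of two transmitters has a message for each of two receivers. With $M$ antennas at every node, the DoF gain is $4M/3$. It is reached by making the two unwanted signals overlap at each receiver [2], [3].

The DoF gain describes the *long-term regime*, where the rate may follow the fading. In the *short-term regime*, the rate and the power budget are fixed in every fading block, and performance is measured by the diversity gain. Li and Jafarkhani [1] showed that one scheme can do well in both regimes. For $M=2$, they combined Alamouti codes with inversion of the cross channels and obtained rate $8/3$ with diversity 2, using local channel state information at the transmitters (CSIT). They conjectured that joint decoding would raise the diversity to 4. Ganesan and Rajan [4] treated $M=3,4$. Ganesan and Srinath [5] obtained rate $4M/3$ with diversity $M+1$ for all $M\ge2$, the best guarantee we know of for a maximum-rate linear scheme.

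The obstacle is the inversion. When a cross channel is nearly singular, its normalized inverse is nearly of rank one, and transmit diversity is lost. Our idea is to ask only that interference arrive as a square matrix together with its Hermitian transpose. This can be arranged by a precoder that stays well conditioned for every channel. Our contributions are as follows.

1. With channel inversion, no fixed codebook and no decoder gives diversity above $M+1$ (Theorem 1). The conjecture in [1] is therefore false, and the bound in [5] is exact.
2. For every $M$, a linear scheme with local CSIT has diversity $M^2$ and DoF gain $4M/3$ (Theorems 2 and 3). Both values are optimal. For $M=2$, this is diversity 4 at rate $8/3$.
3. With global CSIT, we find the optimal diversity-multiplexing tradeoff (DMT) for equal rates and every $M$ (Theorem 4). Up to a multiplexing gain of $M/4$ per message, each message has the diversity it would have alone.

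The closest work on the DMT is by Kim, Kang and Choi [6], for $M=2$ and local CSIT. They align during a fraction of the time, tuned to the multiplexing gain. Their curve runs from diversity 4 to DoF gain $8/3$ and nearly reaches the line $4-6r$, where $r$ is the multiplexing gain per message. The optimum with global CSIT turns out to be $\min\{4-3r,\,10-15r\}$. The X channel without CSIT is studied in [9]. Karmakar and Varanasi [10] found the DMT of the MIMO Z and interference channels, and our converse adapts the Z-channel bounds of [2], [10].

We borrow several ideas. The three-block layout in Section III comes from [1], [5], and signaling that is linear only over the reals is related to [14]. Section IV combines private and common messages [10], [11] with alignment by integer combinations [12], [13].

Section II gives the model and recalls the earlier precoder. Section III presents the full-diversity scheme, Section IV determines the DMT, and Section V concludes. The longer proofs are in the appendices.

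**Notations:** $F^*$, $\|F\|$ and $F\circ G$ denote the Hermitian transpose, the Frobenius norm and the entrywise product. We write $F\preceq G$ if $G-F$ is positive semidefinite, and $x^+=\max(x,0)$. In block matrices, commas separate columns and semicolons separate rows. The letter $c$ denotes positive constants that do not depend on the power or the channels.

## II. Channel Model and Previous Linear Alignment

Over $T$ channel uses, Receiver $i$ observes
$$Y_i=H_{i1}X_1+H_{i2}X_2+N_i,\qquad i\in\{1,2\},$$
where $X_j\in\mathbb C^{M\times T}$. The entries of $H_{ij}\in\mathbb C^{M\times M}$ and $N_i$ are i.i.d. $\mathcal{CN}(0,1)$, and the channels are constant over the block. Transmitter $j$ has a uniform message $m_{ij}$ for Receiver $i$. The four messages are independent, and $\bar i$ denotes the receiver other than $i$.

The receivers know all channels. Transmitter $j$ knows $H_{1j},H_{2j}$ under *local CSIT*, and all channels under *global CSIT*. For every channel realization, the average of $\|X_j\|^2$ over the messages is at most $TP$.

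In the short-term regime, the message sets do not depend on the channels. Let $P_e$ be the probability that some message is decoded wrongly. The diversity gain is $\liminf_{P\to\infty}(-\log P_e/\log P)$.

With $T$ and the message sets fixed, the diversity gain is at most $M^2$. Indeed, $\|H_{11}\|^2\le1/P$ has probability at least $cP^{-M^2}$. On this event, Receiver 1 must distinguish signals at bounded distance, even if it is given the other three messages.

In [1], [4], [5], the message $m_{ij}$ selects a word from a fixed space-time code. The word is multiplied by $\sqrt P$ and by the precoder
$$V_{ij}=H_{\bar ij}^{-1}/\|H_{\bar ij}^{-1}\|. \tag{1}$$
Each transmitter sends the sum of its two precoded words. The unintended receiver thus sees a real multiple of each word, and cancels it through the structure of the code.

## III. Hermitian-coded Transmission for X Channels

### A. The transmission method

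Let $T=3M$. Each message is a vector $s_{ij}$ of $M^2$ symbols from a finite constellation with zero mean and unit energy. Fix a unitary matrix $\Theta$ of size $M^2$, and arrange the entries of $\Theta s_{ij}$ in an $M\times M$ matrix $S_{ij}$.

To encode $s_{ij}$, Transmitter $j$ computes the singular value decomposition $H_{\bar ij}=U\,\mathrm{diag}(\sigma_1,\dots,\sigma_M)V^*$, with $\sigma_1\ge\dots\ge\sigma_M>0$. It sets
$$W_{kl}=\min\{1,\sigma_l/\sigma_k\},\qquad E_{ij}=V(W\circ S_{ij})U^*,\qquad F_{ij}=V(W\circ S_{ij}^*)U^*. \tag{2}$$
The transmitted block is
$$X_j=\gamma\,[E_{1j},\ F_{1j}+F_{2j},\ E_{2j}],\qquad \gamma^2=\frac{3P}{4M}.$$
Since $0<W_{kl}\le1$, the average energy is at most $4M^2\gamma^2=TP$.

The matrix $\Omega_{kl}=\sigma_kW_{kl}=\min(\sigma_k,\sigma_l)$ is real and symmetric. Hence
$$H_{\bar ij}F_{ij}=U(\Omega\circ S_{ij}^*)U^*=(H_{\bar ij}E_{ij})^*. \tag{3}$$
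Write $Y_1=[Y^a,Y^b,Y^c]$ with square blocks. By (3), Receiver 1 removes both interfering signals exactly by forming
$$[Y^a,\ Y^b-(Y^c)^*]=\gamma H_{11}[E_{11},F_{11}]+\gamma H_{12}[E_{12},F_{12}]+\tilde N. \tag{4}$$
The entries of $\tilde N$ are independent, with variance 1 or 2. The receiver then decodes $(s_{11},s_{12})$ from (4) by maximum likelihood (ML). Receiver 2 does the same with the first and third blocks exchanged.

### B. Performance analysis

We begin with the limit of the earlier precoder.

**Theorem 1.** *Let $M\ge2$. In the short-term regime, a fixed finite codebook precoded by (1) has diversity gain at most $M+1$ under any decoder.*

*Proof.* The squared singular values $\lambda_k$ of $H_{21}$ have density proportional to
$$e^{-\sum_k\lambda_k}\prod_{k<l}(\lambda_k-\lambda_l)^2. \tag{5}$$
So with probability at least $c/P$, the smallest is at most $1/P$ and the others are at least 1. In that case $V_{11}=\beta vu^*+V'$, where $u,v$ are unit vectors, $0\le\beta\le1$, and $\|V'\|^2\le M/P$.

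Given $H_{21}$, the event $\{\|H_{11}v\|^2\le1/P,\ \|H_{11}\|\le2\}$ has probability at least $cP^{-M}$. On both events, $\|\sqrt PH_{11}V_{11}\|$ is bounded. The error probability for $m_{11}$ is then bounded away from zero, even when the other messages are known. Thus $P_e\ge cP^{-(M+1)}$. ∎

By [5], the scheme of [1] has diversity at least 3 under joint decoding. Its diversity is therefore exactly 3.

**Theorem 2.** *Let $M\ge1$, and fix a countable family of finite constellations, such as all QAM and PSK constellations. For Haar-almost every $\Theta$, the scheme (2)–(4) has diversity gain $M^2$ in the short-term regime, for every constellation in the family.*

*Proof.* See Appendix B. ∎

The reason for the gain is that $W$ equals 1 on and below its diagonal for every channel. In the most extreme fade, $W\circ S$ becomes the lower triangular part of $S$, which can still have full rank.

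**Theorem 3.** *For every unitary $\Theta$, the noiseless part of (4) is almost surely an injective real-linear function of $(s_{11},s_{12})\in\mathbb C^{2M^2}$. In the long-term regime, the scheme achieves the maximum DoF gain $4M/3$.*

*Proof.* Suppose the noiseless part vanishes. Put $Z_j=H_{2j}E_{1j}$ and $\Xi=H_{22}H_{12}^{-1}H_{11}H_{21}^{-1}$. By (3), the two blocks of (4) give $Z_2=-\Xi Z_1$ and $Z_2^*=-\Xi Z_1^*$. Hence $\Xi Z_1=Z_1\Xi^*$.

This Sylvester equation forces $Z_1=0$ unless $\Xi$ and $\Xi^*$ share an eigenvalue. That event has probability zero: $e^{\mathrm i\phi}\Xi$ has the same law as $\Xi$, and for an invertible $\Xi$ only finitely many phases give a shared eigenvalue. So $Z_1=Z_2=0$. As $\Omega$ has positive entries, $s_{11}=s_{12}=0$.

Zero-forcing therefore gives every real symbol component a scalar channel with SNR proportional to $P$. The network carries $4M^2$ complex symbols in $3M$ channel uses, so Gaussian codebooks achieve $4M/3$ DoF. This meets the outer bound in [2]. ∎

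Both proofs also apply to the two-cell interfering multi-access channel of [1], when each mobile builds (2) from its own interfering link.

## IV. Tradeoff-optimal Transmission for X Channels

We now assume global CSIT and let the rates grow. Let $d^*(r)$ be the supremum of the diversity gains of code families, with any block lengths, in which each message has rate at least $r\log P$.

Put
$$A=\sqrt PH_{11},\quad B=\sqrt PH_{12},\quad C=\sqrt PH_{21},\quad D=\sqrt PH_{22},$$
and divide the inputs by $\sqrt P$. For a matrix $F$, let $\langle F\rangle=\log_P\det(I+FF^*)$. We often use the chain rule
$$\langle F;G\rangle=\langle G\rangle+\langle F(I+G^*G)^{-1/2}\rangle \tag{6}$$
and its transpose.

Let $d_{m,n}$ be the piecewise linear function through the points $(k,(m-k)(n-k))$, $k=0,\dots,\min(m,n)$. We use two published results.

* (Zheng and Tse [7].) If $H$ is $n\times m$ with i.i.d. $\mathcal{CN}(0,1)$ entries and $0<x\le\min(m,n)$, then $\Pr(\langle\sqrt PH\rangle<x)=P^{-d_{m,n}(x)+o(1)}$.
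* (Tse, Viswanath and Zheng [8].) The symmetric DMT of the three-user multi-access channel is $d(r):=\min_{k=1,2,3}d_{kM,M}(kr)$. The minimum is attained at $k=1$ for $r\le M/4$, and at $k=3$ for $M/4\le r\le M/3$.

### A. The transmission method

Fix $0<r\le M/3$, a margin $\eta>0$, and integers $Q\ge2^{2M/\eta}$ and $T\ge2M^2/\eta$. Let $\Lambda$ be the set of ratios of nonzero integers of modulus less than $Q$.

Call the channel *regular* if $A,B,C,D$ are invertible and satisfy the conditions below. We also require all their images under exchange of the transmitters ($A\leftrightarrow B$, $C\leftrightarrow D$) and of the receivers ($A\leftrightarrow C$, $B\leftrightarrow D$).

* (C1) $\langle A\rangle\ge r$.
* (C2) $\langle A,B\rangle\ge2r$ and $\langle A;C\rangle\ge2r$.
* (C3) $\langle C,D\rangle+\langle A;C\rangle-\langle C\rangle\ge3r$.
* (C4) $\langle A,B;0,D\rangle\ge4r$.
* (C5) $\langle A,B;C,0;0,D\rangle\ge6r$ and $\langle A,0,B;0,C,D\rangle\ge6r$.
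* (C6) $2\langle C,D\rangle+\langle A,B;0,D\rangle-\langle D\rangle\ge8r$.
* (C7) $\langle C,D\rangle+\langle A,\lambda B;C,D\rangle\ge8r$ for all $\lambda\in\Lambda$.

Nothing is sent on a channel that is not regular. Otherwise, $m_{1j}$ is split into private, aligned and common parts, with nominal multiplexing gains $z_j$, $\alpha$ and $w_j$:
$$z_1=\max\{0,\,2r-\langle C\rangle,\,3r-\langle C,D\rangle\},\qquad z_2=\max\{0,\,2r-\langle D\rangle,\,3r-\langle C,D\rangle\},$$
$$\alpha=(4r-\langle C,D\rangle-z_1-z_2)^+,\qquad w_j=r-z_j-\alpha.$$
We have $w_j\ge0$. For $\alpha=0$ this follows from (C1) and (C2). For $\alpha>0$ it follows from $z_1+\alpha=4r-\langle C,D\rangle-z_2\le r$ and its mirror image.

Define
$$K_1=(I+C^*C)^{-1},\qquad K_2=(I+D^*D)^{-1},\qquad J=(I+[C,D]^*[C,D])^{-1}.$$
All random matrices below are independent and have $T$ i.i.d. columns.

1. The *private part* selects one of $\lceil P^{T(z_j-\eta)}\rceil$ words with $\mathcal{CN}(0,K_j)$ columns.
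2. The *common part* selects one of $\lceil P^{T(w_j-\eta)}\rceil$ words with $\mathcal{CN}(0,I)$ columns.
3. The *aligned part* is a vector $a_j\in\{0,\dots,Q-1\}^\nu$, where $\nu=\lceil T(\alpha-\eta)^+\log_QP\rceil$. The transmitters share matrices $G_l=[G_{l1};G_{l2}]$, $1\le l\le\nu$, with $\mathcal{CN}(0,J)$ columns. Transmitter 1 uses the word $\sum_la_{1l}G_{l1}$, and Transmitter 2 uses $-\sum_la_{2l}G_{l2}$.

There are at least $P^{T(r-3\eta)}$ triples of parts, and the message is mapped injectively to them. The messages $m_{2j}$ are encoded in the same way, with $(A,B)$ in place of $(C,D)$. We mark their quantities with primes. Each transmitter sends the sum of its six words.

At Receiver 1, the two unwanted aligned words add up to
$$\sum_l(a'_{1l}+a'_{2l})AG'_{l1}-\sum_la'_{2l}[A,B]G'_l. \tag{7}$$
The second sum is near the noise level, because $[A,B]J'[A,B]^*\preceq I$. So are the unwanted private words. Receiver 1 ignores these terms and decodes by minimum distance the tuple made of its two private indices, $a_1$, $a_2$, all four common indices, and $s=a_1'+a_2'$. Receiver 2 acts symmetrically.

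### B. Performance analysis

**Theorem 4.** *For every $M\ge1$, the optimal DMT of the X channel with global CSIT is*
$$d^*(r)=\begin{cases}d_{M,M}(r),&0<r\le M/4,\\ d_{3M,M}(3r),&M/4\le r\le M/3.\end{cases}$$

Thus each receiver performs as if it served three users, with the two interferers counted as one. Achievability rests on two propositions, proved in Appendices C and D.

**Proposition 1.** *Uniformly over regular channels, the error probability averaged over the random codebooks is at most $P^{-\eta T/2+o(1)}$.*

**Proposition 2.** *The channel fails to be regular with probability at most $P^{-d(r)+o(1)}$.*

*Proof of Theorem 4.* Averaged over the codebooks, each normalized input has power $O(\log P)$. By Markov's inequality, every regular channel has a codebook realization whose error probability and two powers are at most four times their averages. To choose it measurably, take the first suitable realization from a fixed i.i.d. sequence of seeds.

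Since $\eta T/2\ge M^2$, the propositions give $P_e\le P^{-d(r)+o(1)}$ at rate $(r-3\eta)\log P$ and true power $O(P\log P)$. The logarithmic factor does not affect exponents, so $d^*(r-4\eta)\ge d(r)$. As $\eta$ is arbitrary and $d$ is continuous, $d^*\ge d$. Appendix E proves $d^*\le d$. ∎

## V. Conclusions

In the two-user X channel, transmission at the maximum symbol rate costs no diversity. The value $M+1$ of the earlier schemes comes from channel inversion, and Hermitian alignment raises it to $M^2$ with the same channel knowledge. With global CSIT, the optimal DMT for equal rates is that of a three-user multi-access channel.

The results have limits. As in [5], the desired symbols are decoded jointly, whereas [1] obtains its diversity of 2 symbol by symbol. The rotation $\Theta$ is generic, and we have not optimized the coding gain. Theorem 4 uses random codes, and we do not know whether local CSIT suffices for it.

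## References

[1] L. Li and H. Jafarkhani, "Maximum-rate transmission with improved diversity gain for interference networks," arXiv:1304.5574.

[2] S. A. Jafar and S. Shamai, "Degrees of freedom region of the MIMO X channel," *IEEE Trans. Inf. Theory*, 2008.

[3] M. A. Maddah-Ali, A. S. Motahari and A. K. Khandani, "Communication over MIMO X channels: Interference alignment, decomposition, and performance analysis," *IEEE Trans. Inf. Theory*, 2008.

[4] A. Ganesan and B. S. Rajan, "Interference alignment with diversity for the 2×2 X-network with four antennas," arXiv:1304.1432, and the three-antenna sequel, arXiv:1309.2473.

[5] A. Ganesan and K. P. Srinath, "Interference aligned space-time transmission with diversity for the 2×2 X-network," arXiv:1501.04775.

[6] Y. Kim, M. G. Kang and W. Choi, "On-off switched interference alignment for diversity multiplexing tradeoff improvement in the 2-user X-network with two antennas," arXiv:1811.08602.

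[7] L. Zheng and D. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, 2003.

[8] D. Tse, P. Viswanath and L. Zheng, "Diversity-multiplexing tradeoff in multiple-access channels," *IEEE Trans. Inf. Theory*, 2004.

[9] A. Sezgin, S. A. Jafar and H. Jafarkhani, "The diversity multiplexing tradeoff for interference networks," arXiv:0905.2447.

[10] S. Karmakar and M. K. Varanasi, "The diversity-multiplexing tradeoff of the MIMO Z interference channel," arXiv:1006.0496; "The diversity-multiplexing tradeoff of the symmetric MIMO 2-user interference channel," arXiv:1006.1149.

[11] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981; R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *ibid.*, 2008.

[12] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

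[13] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees-of-freedom to constant-gap capacity approximations," arXiv:1112.4879.

[14] V. R. Cadambe, S. A. Jafar and C. Wang, "Interference alignment with asymmetric complex signaling," *IEEE Trans. Inf. Theory*, 2010.

[15] S. Yang and J.-C. Belfiore, "Diversity-multiplexing tradeoff of double scattering MIMO channels," *IEEE Trans. Inf. Theory*, 2011.

## Appendix A. Three Lemmas

For $t\in[0,1]^{M-1}$, let $W(t)_{kl}=1$ for $l\le k$, and $W(t)_{kl}=t_k\cdots t_{l-1}$ for $l>k$. The matrix $W$ in (2) is $W(t)$ with $t_k=\sigma_{k+1}/\sigma_k$.

**Lemma 1.** *For Lebesgue-almost every $\Delta\in\mathbb C^{M\times M}$, the matrix $[W(t)\circ\Delta,\ W(t)\circ\Delta^*]$ has rank $M$ for all $t\in[0,1]^{M-1}$.*

*Proof.* First consider $t$ with no zero entry. Put $\sigma_k=t_1\cdots t_{k-1}$, $\Omega_{kl}=\sigma_{\max(k,l)}$ and $Z=\Omega\circ\Delta$. Multiplying row $k$ by $\sigma_k$ turns the matrix into $[Z,Z^*]$. Its rank is deficient only if $Zx=Z^*x=0$ for some $x\ne0$.

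The pairs $(\mathbb Cx,Z)$ with this property form a vector bundle over projective space, of real dimension $2(M-1)+2(M-1)^2$. The matrix $\Delta$ is a smooth function of $(Z,t)$. So the exceptional $\Delta$ lie in a smooth image of a manifold of dimension $2M^2-M-1<2M^2$, which is a null set.

In general, the zero entries of $t$ cut $\{1,\dots,M\}$ into intervals. Then $W(t)$ is block lower triangular, with diagonal blocks of the kind just treated. Suppose $x\ne0$ is a left null vector, and take the last interval on which $x$ is nonzero. The restriction of $x$ to that interval is a left null vector for the corresponding pair of diagonal blocks. Hence one of finitely many principal submatrices of $\Delta$ lies in a null set. ∎

**Lemma 2.** *Let $A$ be invertible, $0\preceq\Phi_1\preceq AA^*$, $0\preceq\Phi_2\preceq BB^*$, and $\Sigma=((AA^*)^{-1}+(I+BB^*)^{-1})^{-1}$. Then*
$$\det(I+\Phi_1+\Phi_2+\Sigma)\ge50^{-M}\,\frac{\det(I+AA^*+\Phi_2)\,\det(I+\Phi_1+BB^*)}{\det(I+AA^*+BB^*)}.$$

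*Proof.* Write $\mathcal E(X)=\{X^{1/2}y:\|y\|\le1\}$ and $X{:}Y=(X^{-1}+Y^{-1})^{-1}$. We use three standard facts:

* $\mathcal E(X)\subset\kappa\,\mathcal E(Y)$ if and only if $X\preceq\kappa^2Y$.
* $\mathcal E(X+Y)\subset\mathcal E(X)+\mathcal E(Y)$.
* $\mathcal E(X{:}Y)\subset\mathcal E(X)\cap\mathcal E(Y)\subset\sqrt2\,\mathcal E(X{:}Y)$.

Take $X=I+AA^*+\Phi_2$, $Y=I+BB^*+\Phi_1$ and $v\in\mathcal E(X{:}Y)$. Then $v=a+w=b+f$, with $a\in\mathcal E(AA^*)$, $w\in\mathcal E(I+\Phi_2)$, $b\in\mathcal E(I+BB^*)$ and $f\in\mathcal E(\Phi_1)$. Now
$$a-f=b-w\in2\mathcal E(AA^*)\cap2\mathcal E(I+BB^*)\subset2\sqrt2\,\mathcal E(\Sigma).$$
Since $v=w+f+(a-f)$, we get $X{:}Y\preceq25(I+\Phi_1+\Phi_2+\Sigma)$. Finally, $\det(X{:}Y)=\det X\det Y/\det(X+Y)$ and $X+Y\preceq2(I+AA^*+BB^*)$. ∎

The last lemma is an integral form of the eigenvalue exponents for correlated Gaussian matrices (cf. [7], [15]). Let $k_t(F)$ be the number of squared singular values of $F$ that exceed $P^t$. "For most $t$" means for $t\in(0,1)$ outside a set of measure $o(1)$.

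**Lemma 3.** *Let $H$ be $M\times N$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Let $R$ be a deterministic $N\times N$ matrix with $\|R\|\le c$. Put $F=\sqrt PHR$, $k_t=k_t(F)$, $m_t=k_t(\sqrt PR)$ and $\mathcal B=\{\|H\|\le\log P\}$. On $\mathcal B$, we have $\langle F\rangle=\int_0^1k_t\,dt+o(1)$, and $k_t\le m_t$ for most $t$. Moreover,*
$$\mathbb E\Big[1_{\mathcal B}\,P^{\int_0^1(M-k_t)(m_t-k_t)\,dt}\Big]\le P^{o(1)}.$$
*All estimates are uniform in $R$.*

*Proof.* On $\mathcal B$, each singular value of $F$ is at most $\log P$ times the corresponding one of $\sqrt PR$. This gives the first two claims.

For the third, unitary invariance lets us take $R$ diagonal, with $PR_{ll}^2=P^{\beta_l}$. Let $\mu_1\ge\dots\ge\mu_M$ be the eigenvalues of $FF^*$. Let $s_k=P^{\theta_k}$ be the least power of 2 that is at least $\max(1,\mu_k)$. On $\mathcal B$, the vector $(s_k)$ takes $O(\log^MP)$ values. Fix one value, and let $\pi$ be its probability.

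Let $\mathcal A$ be the event that $|F_{kl}|^2\le Ms_k$ for all $k,l$. The entries of $F$ are independent, so
$$\Pr(\mathcal A)\le cP^{-\sum_{k,l}(\beta_l-\theta_k)^+}.$$

We may also write $FF^*=U\,\mathrm{diag}(\mu)U^*$, with $U$ Haar distributed and independent of $\mu$. Suppose $\mu$ gives the fixed value, and $|U_{kl}|^2\le s_k/s_l$ for all $l<k$. Then $(FF^*)_{kk}\le Ms_k$, so $\mathcal A$ holds.

This condition on $U$ has probability at least $c\prod_{l<k}s_k/s_l$. Indeed, the entries below the diagonal and the imaginary parts of the diagonal entries form a chart near $U=I$, in which Haar measure has a positive continuous density. Comparing the two bounds on $\Pr(\mathcal A)$ gives
$$\log_P\pi\le\sum_{l<k}(\theta_l-\theta_k)-\sum_{k,l}(\beta_l-\theta_k)^++o(1).$$
Up to $o(1)$, the two sums equal $\int_0^1k_t(M-k_t)\,dt$ and $\int_0^1m_t(M-k_t)\,dt$. Hence each value of $(s_k)$ contributes at most $P^{o(1)}$ to the expectation. ∎

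## Appendix B. Proof of Theorem 2

The exceptional set of Lemma 1 is a closed cone, so it is null on every sphere centered at the origin. For a fixed $\delta\ne0$ and Haar-distributed $\Theta$, the vector $\Theta\delta$ is uniform on such a sphere. There are countably many differences $\delta$ of symbol vectors. So for almost every $\Theta$, every nonzero difference gives a matrix $\Delta$ with the property in Lemma 1.

Fix such a $\Theta$ and a constellation. There are finitely many differences, and $[0,1]^{M-1}$ is compact. Hence the $M$ singular values of $[W(t)\circ\Delta,W(t)\circ\Delta^*]$ are at least some $\kappa>0$, for all $t$ and all nonzero differences. By (2), the same holds for the difference of any two distinct words $[E_{ij},F_{ij}]$, on every channel.

Take two distinct values of $(s_{11},s_{12})$, with word differences $\Delta_1$ and $\Delta_2$. By (4), their pairwise error probability is at most
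$$\exp\big(-\gamma^2\|H_{11}\Delta_1+H_{12}\Delta_2\|^2/8\big).$$
The matrices $\Delta_j$ depend only on $H_{21},H_{22}$. Given these, the $M$ rows of $H_{11}\Delta_1+H_{12}\Delta_2$ are i.i.d. Gaussian with covariance $\Delta_1^*\Delta_1+\Delta_2^*\Delta_2$. This matrix has at least $M$ eigenvalues that are at least $\kappa^2$. So the average pairwise error probability is at most $(1+\gamma^2\kappa^2/8)^{-M^2}$.

A union bound at both receivers gives $P_e\le cP^{-M^2}$. Section II gives the matching lower bound. ∎

## Appendix C. Proof of Proposition 1

By symmetry, we treat Receiver 1. Fix a regular channel and the transmitted tuple.

**Step 1: Pairwise errors.** Over the ensemble, the sum of the noise and the ignored terms has Gaussian entries of variance at most $3+\nu'Q^2=O(\log P)$. Its squared norm exceeds $\log^3P$ with probability smaller than any power of $P$. Outside this event, an error requires a competing tuple whose signal differs from the true one by a matrix $\Delta$ with $\|\Delta\|^2\le\tau:=4\log^3P$. No independence between these two events is needed.

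For a fixed competitor, $\Delta$ has i.i.d. $\mathcal{CN}(0,\Psi)$ columns for some $\Psi$. Markov's inequality for $\exp(-\|\Delta\|^2/\tau)$ gives
$$\Pr(\|\Delta\|^2\le\tau)\le e\det(I+\Psi/\tau)^{-T}\le P^{o(1)}\det(I+\Psi)^{-T}. \tag{8}$$

Let $p$ be the error in $a_1$, and $-q$ the error in $a_2$. Then $\Psi$ is the sum of the following terms:

* $2AK_1A^*$ or $2BK_2B^*$ for each wrong private index;
* $2AA^*$ or $2BB^*$ for each wrong common index;
* $\Psi_a=\sum_l[p_lA,q_lB]J[p_lA,q_lB]^*$;
* a positive integer multiple of the matrix $\Sigma$ of Lemma 2, if $s$ is wrong.

The last item follows from (7), since the upper left block of $J'$ is $(I+A^*(I+BB^*)^{-1}A)^{-1}$.

**Step 2: Classes of competitors.** Give Transmitter $j$ level 3 if one of its two common indices is wrong. Otherwise give it level 2 if $a_j$ is wrong, level 1 if only its private index is wrong, and level 0 if neither is wrong. Let $L_1,L_2\preceq I$ be the diagonal blocks of $J$. Define:

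| Level | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\Phi_1$ | $0$ | $AK_1A^*$ | $AL_1A^*$ | $AA^*$ |
| $\Phi_2$ | $0$ | $BK_2B^*$ | $BL_2B^*$ | $BB^*$ |
| $\ell_j$ | $0$ | $z_j$ | $z_j+\alpha$ | $r+w_j'=2r-z_j'-\alpha'$ |

Let $(u,v)$ be the two levels. Let $b=1$ if $s$ is wrong, and $b=0$ otherwise. Call a competitor *collinear* if $(u,v)=(2,2)$ and $p,q$ are linearly dependent. We classify competitors by $(u,v,b)$ and collinearity. The *load* of a class is $\ell_1(u)+\ell_2(v)+b\alpha'$, except that a collinear class has load $z_1+z_2+\alpha+b\alpha'$.

A part with nominal gain $x$ has one value if $x\le\eta$, and $O(P^{T(x-\eta/2)})$ values otherwise. By the choice of $Q$, this also holds for $s$, with $x=\alpha'$, as it has at most $(2Q)^{\nu'}$ values. The same bound holds for collinear pairs $(p,q)$, with $x=\alpha$, as there are at most $(2Q)^{\nu+1}$ of them. At least one part is wrong, so a class has
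$$O\big(P^{T(\text{load}-\eta/2)}\big) \tag{9}$$
members.

For a collinear competitor, $\Psi\succeq[A,\lambda B]J[A,\lambda B]^*$ for some $\lambda\in\Lambda$. For all others,
$$\Psi\succeq\frac c{\log P}\big(\Phi_1(u)+\Phi_2(v)+b\Sigma\big). \tag{10}$$
This is immediate except at the levels $(2,2)$, $(3,2)$ and $(2,3)$.

At $(2,2)$, the Gram matrix $\Gamma$ of $p,q$ has integer determinant at least 1 and trace at most $2\nu Q^2$. So $\Gamma\succeq I/(2\nu Q^2)$. The map $\Gamma\mapsto\Psi_a$ is linear, preserves positive semidefiniteness, and sends $I$ to $\Phi_1(2)+\Phi_2(2)$. This proves (10).

At $(3,2)$, an index with $q_l\ne0$ gives $BL_2B^*\preceq2\Psi_a+2Q^2AA^*$, which proves (10). The case $(2,3)$ is symmetric.

**Step 3: Bounds on the loads.** By (8) and (9), it suffices to show that the load of every competitor is at most $\log_P\det(I+\Psi)+o(1)$. Put
$$f(u,v)=\log_P\det(I+\Phi_1(u)+\Phi_2(v)),\qquad f_\lambda=\langle[A,\lambda B]J^{1/2}\rangle.$$
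The chain rule (6) gives
$$\begin{aligned}
f(1,0)&=\langle A;C\rangle-\langle C\rangle,& f(1,1)&=\langle A,B;C,0;0,D\rangle-\langle C\rangle-\langle D\rangle,\\
f(2,0)&=\langle A,0;C,D\rangle-\langle C,D\rangle,& f(3,1)&=\langle A,B;0,D\rangle-\langle D\rangle,\\
f(3,2)&=\langle A,0,B;0,C,D\rangle-\langle C,D\rangle,& f_\lambda&=\langle A,\lambda B;C,D\rangle-\langle C,D\rangle.
\end{aligned}$$

Level 1 can occur only if $z_j>0$. Level 2 can occur only if $\alpha>0$, and then
$$z_1+z_2+\alpha=4r-\langle C,D\rangle. \tag{11}$$
Likewise, $b=1$ implies $z_1'+z_2'+\alpha'=4r-\langle A,B\rangle$. Below we omit the cases obtained by exchanging the transmitters.

*Case 1: $u=3$.* If $v=3$, the load is at most $4r-z_1'-z_2'-\alpha'\le\langle A,B\rangle=f(3,3)$. If $v\le2$, the load is at most the left side of
$$2r-z_1'+\ell_2(v)\le f(3,v). \tag{12}$$
We check (12) for each level $v\le2$ that can occur.

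* For $v=0$, it follows from the definition of $z_1'$.
* For $v=1$ and $z_2=2r-\langle D\rangle$, it follows from (C4).
* For $v=1$ and $z_2=3r-\langle C,D\rangle$, condition (C6) gives $f(3,1)\ge2r+2z_2$.
* For $v=2$, the left side is at most $6r-\langle C,D\rangle$ by (11), and (C5) applies.

*Case 2: $u,v\le2$, $b=0$, not collinear.*

* At $(1,0)$, we have $z_1\le f(1,0)$ by (C2) and (C3).
* At $(1,1)$, we have $z_1\le3r-\langle C\rangle$ and $z_2\le3r-\langle D\rangle$. So $z_1+z_2\le f(1,1)$ by (C5).
* At $(2,0)$ and $(2,1)$, the load is at most $4r-\langle C,D\rangle\le f(2,0)\le f(2,1)$. Here we use (11) and the image $\langle A,0;C,D\rangle\ge4r$ of (C4).
* At $(2,2)$, the load is at most $8r-2\langle C,D\rangle\le f_1$, by (11) and (C7) with $\lambda=1$. Also $f_1\le f(2,2)+o(1)$, because $J\preceq2\,\mathrm{diag}(L_1,L_2)$.

*Case 3: $u,v\le2$, $b=1$, not collinear.* Lemma 2, (12) and its mirror image give
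$$\begin{aligned}\log_P\det(I+\Phi_1(u)+\Phi_2(v)+\Sigma)&\ge f(3,v)+f(u,3)-\langle A,B\rangle-o(1)\\&\ge\ell_1(u)+\ell_2(v)+\big(4r-z_1'-z_2'-\langle A,B\rangle\big)-o(1).\end{aligned}$$
The last bracket equals $\alpha'$, as required.

*Case 4: collinear.* If $b=0$, the load is $4r-\langle C,D\rangle\le8r-2\langle C,D\rangle\le f_\lambda$, by (11) and (C7). If $b=1$, the load is at most $8r-\langle C,D\rangle-\langle A,B\rangle$. Scaling the second block column by $\lambda^{-1}$ gives
$$f_\lambda+\langle C,D\rangle=\langle A,B;C,\lambda^{-1}D\rangle+o(1)\ge8r-\langle A,B\rangle-o(1),$$
by (C7) with the receivers exchanged. So the load is at most $f_\lambda+o(1)$.

The number of classes is bounded, so the union bound completes the proof. ∎

## Appendix D. Proof of Proposition 2

By [7], conditions (C1) and (C2) fail with exponents $d_{M,M}(r)$ and $d_{2M,M}(2r)$. Both are at least $d(r)$. For the other conditions, put $\epsilon=M-3r$ and
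$$g(e)=e^2+2Me+\{e\}(1-\{e\})\quad(e\ge0),\qquad g(e)=0\quad(e<0),$$
where $\{e\}$ is the fractional part. On $e\ge0$, the function $g$ interpolates $e^2+2Me$ linearly between integers. It is convex and nondecreasing, and $g(\epsilon)=d_{3M,M}(3r)\ge d(r)$. We show that each of (C3)–(C7) fails with probability at most $P^{-g(\epsilon)+o(1)}$. Their symmetric images fail with the same probabilities.

**The common argument.** Restrict to the event $\sum_{i,j}\|H_{ij}\|^2\le\log^2P$, whose complement is less likely than any power of $P$. For each condition, we reveal the channels in two stages and apply Lemma 3, or its transpose, conditionally.

We count singular values at level $t$ in the first stage and at level $1-t$ in the second. The stages are linked as follows: if $G$ has $N$ columns, then
$$k_{1-t}\big(\sqrt P(I+G^*G)^{-1/2}\big)=N-k_t(G)\quad\text{for most }t.$$
Let $\xi_t$ be the sum of the integrands from Lemma 3. Then $\xi_t\ge0$ for most $t$. By the tower property, the restricted expectation of $P^{\int\xi_t\,dt}$ is at most $P^{o(1)}$.

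In each case we give a bounded function $e_t$ with two properties:

* By (6), failure of the condition implies $\int_0^1e_t\,dt\ge\epsilon-o(1)$.
* For most $t$, we have $\xi_t\ge g(e_t)$.

By Jensen's inequality, failure then implies $\int_0^1\xi_t\,dt\ge g(\epsilon)-o(1)$, and Markov's inequality gives the claim. Only $e_t\ge0$ needs checking in the second property. Below, $n,n',x,y,u,v$ are nonnegative integer functions of $t$, and integral formulas hold up to $o(1)$.

**(C3).** First reveal $C$, with count $M-n$. Then reveal $AK_1^{1/2}$ and $(I+CC^*)^{-1/2}D$, with counts $x$ and $y$. Put $e=n-x-y$. The left side of (C3) is $M-\int e$, and
$$\begin{aligned}\xi&=n^2+(M-x)(n-x)+(M-y)(n-y)\\&=e^2+2Me+(M+e)(x+y)+x^2+y^2\ \ge\ g(e).\end{aligned}$$

**(C4).** First reveal $D$, with count $M-n$. Then reveal $[A,BK_2^{1/2}]$, with count $M-u$. Here the quantity $m$ of Lemma 3 is $M+n$. The left side of (C4) is $2M-\int(n+u)$. Put $e=(3(n+u)-2M)/4$. Then
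$$\xi=n^2+u(n+u)\ge\tfrac34(n+u)^2=e^2+2Me+\tfrac13(M-e)^2.$$
The number $M-e$ is $0$, or $3/4$, or at least $3/2$. In these cases $\{e\}(1-\{e\})$ is $0$, or $3/16$, or at most $1/4$. Hence $\xi\ge g(e)$.

**(C5).** Up to transposition and reordering of blocks, the two matrices have the same law, so we treat the first. Reveal $C$ and $D$, with counts $M-n$ and $M-n'$. Then reveal $[AK_1^{1/2},BK_2^{1/2}]$, with count $x$. Put $e=(n+n'-x)/2$. The left side is $2M-2\int e$, and
$$\xi=n^2+n'^2+2e(M-x)\ge\tfrac12(2e+x)^2+2e(M-x)\ge2e^2+2Me.$$
Since $2e$ is an integer, $\{e\}(1-\{e\})\le e^2$. Hence $\xi\ge g(e)$.

**(C6) and (C7).** For (C6), proceed as in (C4), and also reveal $(I+DD^*)^{-1/2}C$ in the second stage, with count $n-v$. Then $0\le v\le n$, and
$$\xi=n^2+u(n+u)+(M-n+v)v\ \ge\ \xi_0:=u^2+uv+v^2+Mv.$$

For (C7), fix one of the finitely many $\lambda$. First reveal $[C,D]$, with count $M-v$. Then reveal $[A,B]\,\mathrm{diag}(I,\lambda I)J^{1/2}$, with count $M-u$. The factor $\mathrm{diag}(I,\lambda I)$ changes singular values by bounded factors, so $m=M+v$ for most $t$. Hence $\xi=v(M+v)+u(v+u)=\xi_0$.

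In both conditions the left side is $3M-\int(u+2v)$. Put $e=(3(u+2v)-M)/8$. Expanding gives
$$\xi_0-e^2-2Me=3\Big(v-\frac{4e}3\Big)^2+\frac79\Big(e-\frac M7\Big)^2+\frac{2M^2}{21}.$$
For $M\ge2$ this exceeds $1/4$, so $\xi_0\ge g(e)$. For $M=1$, the pairs $(u,v)=(0,0),(1,0),(0,1),(1,1)$ give $\xi_0=0,1,2,4$ and $g(e)=0,\frac34,\frac{15}8,3$. So the inequality holds there too. ∎

## Appendix E. Converse Part of Theorem 4

Fix the channels and any code. Let $p_e$ be the conditional error probability. The time-averaged covariance of each normalized input has trace at most 1, so it is $\preceq I$.

**One message.** Give Receiver 1 all messages except $m_{11}$. Fano's inequality yields $(1-p_e)r\le\langle A\rangle+o(1)$. For $0<r'<r$, it follows that $p_e$ is bounded away from zero on the event $\langle A\rangle<r'$. Applying [7] and letting $r'\uparrow r$ gives $d^*(r)\le d_{M,M}(r)$.

**Three messages.** Put $Z=CX_1+N_2$. Then
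$$I(m_{21},m_{22};Y_2\mid m_{12})\le h(Y_2)-h(Z\mid m_{21}),$$
$$I(m_{11};Y_1,Y_2\mid m_{12},m_{21},m_{22})\le h(Z\mid m_{21})+h(AX_1+N_1\mid Z)-h(N_1)-h(N_2).$$
The inputs are independent, so $h(Y_2)-h(N_2)\le T\langle C,D\rangle\log P$. Next,
$$AX_1+N_1-AK_1C^*Z=AK_1X_1+N_1-AK_1C^*N_2$$
has time-averaged covariance $\preceq I+AK_1A^*$. So $h(AX_1+N_1\mid Z)-h(N_1)\le T\langle AK_1^{1/2}\rangle\log P$. Adding the two bounds and using Fano's inequality gives
$$3r(1-p_e)\le\langle C,D\rangle+\langle AK_1^{1/2}\rangle+o(1). \tag{13}$$

Take $\epsilon'$ with $M-3r<\epsilon'<M$. Put $\theta_l=\min\{1,(\epsilon'-l+1)^+\}$ and $b_l=P^{1-\theta_l}$, so that $\sum_l\theta_l=\epsilon'$. Write $C=\sum_l\sqrt{\mu_l}\,u_lv_l^*$ with $\mu_1\le\dots\le\mu_M$. Consider the event that, for all $l$,
$$2l\,b_l\le\mu_l\le(2l+1)b_l,\qquad\|u_l^*D\|^2\le b_l,\qquad\|Av_l\|^2\le b_l.$$

The first constraints imply $\mu_l-\mu_k\ge b_l$ for $k<l$. By (5), they have probability at least $cP^{-\sum_l(2l-1)\theta_l}$. Given $C$, the other constraints concern $2M$ independent Gaussian vectors, and have probability at least $cP^{-2M\epsilon'}$. So the event has probability at least $cP^{-g(\epsilon')}$.

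On this event, Hadamard's inequality in the bases $(u_l)$ and $(v_l)$ gives
$$\det(I+CC^*+DD^*)\le c\prod_lb_l=cP^{M-\epsilon'},\qquad\det(I+K_1^{1/2}A^*AK_1^{1/2})\le2^M.$$
The right side of (13) is then at most $M-\epsilon'+o(1)$. Since $M-\epsilon'<3r$, the probability $p_e$ is bounded away from zero. Letting $\epsilon'\downarrow M-3r$ gives $d^*(r)\le d_{3M,M}(3r)$.

By [8], the two bounds together give $d^*(r)\le d(r)$. ∎
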